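\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\Op}{{\rm Op}_h}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal eigenvalue-free regions]{Optimal transmission eigenvalue-free regions near the real axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the interior transmission problem with a damping term that does not vanish on the boundary. We prove that the small sets excluded from Vodev's eigenvalue-free region contain no eigenvalues either, which solves a problem he left open. We also enlarge the region and remove several of its hypotheses. If the undamped medium is non-trapping, the width of the new region is constant or of order $|\lambda|^{-1}$, according to how the two wave speeds compare on the boundary. No convexity is needed, and both widths are optimal. With trapping, we show that a further loss can be caused by geodesics tangent to the boundary.
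\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how close to the real axis the transmission eigenvalues of an absorbing medium can lie. We work in the setting of Vodev \cite{V2}. Let $\mathcal O\subset\mathbb R^d$, $d\ge2$, be a bounded open set, possibly empty, with smooth boundary $\Gamma_0$ and connected complement. Let $\Omega_\sharp\supset\overline{\mathcal O}$ be a bounded connected domain with smooth boundary $\Gamma$ and inner unit normal $\nu$, and put $\Omega=\Omega_\sharp\setminus\overline{\mathcal O}$. A number $\lambda\in\mathbb C$ is a transmission eigenvalue if the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{l}
(\nabla c_1(x)\nabla+\lambda^2n_1(x)+i\lambda m(x))u_1=0\quad\mbox{in }\Omega,\\
(\nabla c_2(x)\nabla+\lambda^2n_2(x))u_2=0\quad\mbox{in }\Omega,\\
u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2\quad\mbox{on }\Gamma,\\
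u_1=u_2=0\quad\mbox{on }\Gamma_0
\end{array}\right.
\end{equation}
has a non-trivial solution with $u_1,u_2\in H^1(\Omega)$. The coefficients are real and belong to $C^\infty(\overline\Omega)$, with $c_j,n_j>0$. We always suppose that
\begin{equation}\label{eq:1.2}
m\mbox{ does not change sign in }\Omega\quad\mbox{and}\quad m\neq0\mbox{ on }\Gamma.
\end{equation}
We write $\kappa_j=n_j/c_j$ and $g_j=\kappa_j(x)^{-1}|\xi|^2$.

Extend $c_j,n_j$ to smooth positive functions on $\mathbb R^d\setminus\mathcal O$ that are constant outside a ball. Let $\mathcal R_j(\lambda)$ be the outgoing resolvent $(-n_j^{-1}\nabla c_j\nabla-\lambda^2)^{-1}$ with the Dirichlet condition on $\Gamma_0$, and let $\chi\in C_0^\infty(\mathbb R^d)$ equal $1$ near $\overline\Omega_\sharp$. The cut-off resolvent has no poles on $(0,\infty)$. We denote by $\tau_j\ge1$ any non-decreasing function such that
\begin{equation}\label{eq:1.3}
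\|\chi\mathcal R_j(\lambda)\chi\|_{L^2\to L^2}\lesssim\lambda^{-1}\tau_j(\lambda),\quad\lambda\ge1.
\end{equation}

Robbiano \cite{R} found an eigenvalue-free region of exponentially small width. Regions of polynomial width were obtained by Vodev, first for non-trapping media with a strictly concave boundary \cite{V1}, and then in the present setting \cite{V2}. Theorem 1.1 of \cite{V2} shows that there are no eigenvalues in
\begin{equation}\label{eq:1.4}
-C\tau_1(|\lambda|)^{-2}\le{\rm sign}(m)\,\im\lambda\le0,\quad|\lambda|>1.
\end{equation}
The other half-plane is the difficult one. The main result of \cite{V2}, Theorem 1.2, assumes that $c_1\ne c_2$ on $\Gamma$ and that $\tau_1,\tau_2$ are polynomially bounded. It states that an eigenvalue in the region
\begin{equation}\label{eq:1.5}
|\im\lambda|\le C|\lambda|^{-k_1-k_2}\tau_1(|\lambda|)^{-10+4k_1}\tau_2(|\lambda|)^{-2},\quad|\lambda|>1,
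\end{equation}
must be $O(|\lambda|^{-N})$-close, for every $N$, to a Dirichlet frequency of the second medium. Here $k_1=0$ if $\kappa_1>\kappa_2$ and $c_1<c_2$ on $\Gamma$ and $\tau_1=o(\lambda^{1/4})$, while $k_2=0$ if $\Gamma$ is $g_2$-strictly concave and $\tau_2=o(\lambda^{1/2})$. In the remaining cases $k_j=1$. Whether there are eigenvalues near the Dirichlet frequencies is posed as an open problem in \cite{V2}. We know of no later progress.

To state our results, put $\ell_1=0$ if
\begin{equation}\label{eq:1.6}
\frac{n_1(x)}{c_1(x)}\ge\frac{n_2(x)}{c_2(x)}\quad\mbox{on }\Gamma,
\end{equation}
and $\ell_1=1$ otherwise. Put $\ell_2=0$ if $\tau_2$ is polynomially bounded and
\begin{equation}\label{eq:1.7}
\begin{array}{c}
\mbox{every $g_2$-geodesic tangent to $\Gamma$ leaves $\overline\Omega$,}\\
\mbox{in the future or in the past, before meeting $\Gamma_0$,}
\end{array}
\end{equation}
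and $\ell_2=1/2$ otherwise. Strict concavity means that tangent geodesics leave $\overline\Omega$ at once, so it implies (\ref{eq:1.7}). When $\mathcal O=\emptyset$, (\ref{eq:1.7}) says only that no geodesic trapped in $\overline\Omega$ touches $\Gamma$. Our main result is the following

\begin{Theorem}\label{1.1}
Assume (\ref{eq:1.2}). Then, for some $C>0$, the problem (\ref{eq:1.1}) has no eigenvalues in the region
\begin{equation}\label{eq:1.8}
0\le{\rm sign}(m)\,\im\lambda\le C|\lambda|^{-\ell_1-\ell_2}\tau_2(|\lambda|)^{-2},\quad|\lambda|\ge1.
\end{equation}
\end{Theorem}

By a generalized $g_2$-geodesic we mean one that ignores $\Gamma$ and is continued at $\Gamma_0$ in the sense of Melrose and Sj\"ostrand \cite{MS}. We call the second medium non-trapping if no generalized $g_2$-geodesic stays in $\overline\Omega$ for all times. In this case neither (\ref{eq:1.3}) nor (\ref{eq:1.7}) is needed.

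\begin{Theorem}\label{1.2}
Assume (\ref{eq:1.2}) and let the second medium be non-trapping. Then, for some $C>0$, there are no eigenvalues in the region
\begin{equation}\label{eq:1.9}
0\le{\rm sign}(m)\,\im\lambda\le C|\lambda|^{-\ell_1},\quad|\lambda|\ge1.
\end{equation}
\end{Theorem}

The next theorem shows that both exponents in Theorem \ref{1.2} are optimal, and that Theorem \ref{1.1} is false if $\ell_2$ is always taken to be $0$.

\begin{Theorem}\label{1.3}
In each of the following cases there is a sequence of eigenvalues with $\re\lambda\to\infty$ and $0<\im\lambda\lesssim|\lambda|^{-b}$.

{\rm (a)} $\Omega$ is the unit ball, the coefficients are constant, $m>0$ and $\kappa_1<\kappa_2$. Here $b=1$.

{\rm (b)} $\Omega$ is the unit ball, the coefficients are constant, $c_1n_1\ne c_2n_2$ and $m$ is large enough. Here $b=0$.

{\rm (c)} $\Omega$ is a planar annulus with suitable radial coefficients for which $m>0$, $\ell_1=0$, and (\ref{eq:1.3}) holds with $\tau_2=\lambda^{1/5}$. Here $b=4/5$, so that $|\lambda|^{-b}=|\lambda|^{-2/5}\tau_2(|\lambda|)^{-2}$.
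\end{Theorem}

\begin{rem}\label{1.4}
We have $\ell_1\le k_1$ and $\ell_2\le k_2/2$. Hence (\ref{eq:1.4}) and (\ref{eq:1.8}) together cover the whole region (\ref{eq:1.5}), with no exceptional set. This solves the problem posed in \cite{V2}. Moreover, Theorem \ref{1.1} does not involve $\tau_1$, imposes no relation between $c_1$ and $c_2$, and allows any growth of $\tau_2$.
\end{rem}

\begin{rem}\label{1.5}
Let $\mathcal O=\emptyset$ and let $c_j,n_j$ be constant. Then (\ref{eq:1.4}) and Theorem \ref{1.2} give an eigenvalue-free strip in every smooth domain as soon as $\kappa_1\ge\kappa_2$. By Theorem \ref{1.3}(a), for the ball with constant $m\neq0$ this condition is also necessary. In a non-convex domain the width in (\ref{eq:1.5}) is $|\lambda|^{-1}$ or $|\lambda|^{-2}$.
\end{rem}

\begin{rem}\label{1.6}
Suppose that $\ell_2=0$ and that $\|\chi\mathcal R_2(\lambda)\chi_1\|\lesssim\lambda^{-1}\tau_2(\lambda)^{1/2}$ for some $\chi_1\in C_0^\infty$ equal to $1$ near $\Gamma$. Then $\tau_2^{-2}$ can be replaced by $\tau_2^{-1}$ in (\ref{eq:1.8}), see Section 6. Bounds of this type, for cut-offs supported away from the trapped set, are studied in \cite{DV}.
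\end{rem}

\begin{rem}\label{1.7}
By Theorems \ref{1.1} and \ref{1.3}(c), the best value of $\ell_2$ valid for all geometries lies in $[2/5,1/2]$. We have not determined it.
\end{rem}

Let us describe the proof. As in \cite{V2}, Green's formula shows that $u_1$ is small near $\Gamma$, compared with $u_2$, when $\im\lambda$ is small. Unlike \cite{V2}, we never use the Dirichlet-to-Neumann maps, so the Dirichlet frequencies play no role. Instead, we bound a weighted norm of the Cauchy data of $u_1$ by the $L^2$ norm of $u_1$ near $\Gamma$ (Section 2). The weights are functions of a boundary operator, at the scale $|\lambda|^{-2/3}$. Such weights, and the idea of combining a Rellich identity with an estimate on the elliptic side of the glancing set, come from work on boundary values of eigenfunctions \cite{CHT}, \cite{BHT}, see also \cite{T}. The key point is that under (\ref{eq:1.6}) the norm attached to the first medium dominates the norm attached to the second, although the two boundary operators do not commute (Section 3). It follows that the boundary terms in the commutator identities for $u_2$ are small (Section 4). Thus $u_2$, extended by zero, propagates across $\Gamma$ as if there were no boundary (Section 5), much as in control theory \cite{BLR}. Theorems \ref{1.1} and \ref{1.2} are proved in Section 6, and Theorem \ref{1.3} in Section 7.

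\section{Study of the Helmholtz equation near the boundary}

We use the calculus of $h$-$\Psi$DOs as presented in \cite{Z}, with $h$ small unless stated otherwise. All Sobolev norms are semiclassical. The norm of $H^s(\Gamma)$ is denoted by $|\cdot|_s$, and the pairing on $\Gamma$ by $\langle\cdot,\cdot\rangle_0$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of the $d$-dimensional region under consideration. Put
$$P_j=c_j^{-1/2}(-h^2\nabla c_j\nabla-n_j)c_j^{-1/2}=-h^2\Delta-\kappa_j+h^2V_j,$$
where $V_j$ is smooth and real. Let $(t,y)\in(-\epsilon,\epsilon)\times\Gamma$ be normal coordinates, with $t>0$ in $\Omega$ and with dual variables $(\sigma,\eta)$. We fix $\epsilon$ so small that $m\neq0$ on the closure of $\Omega_\epsilon=\{0<t<\epsilon\}$ and $\chi=1$ for $|t|\le\epsilon$. Writing $dx=J\,dt\,dy$, with $J=1$ on $\Gamma$, we have
$$Q_j:=J^{1/2}P_jJ^{-1/2}=-h^2\partial_t^2+R_j(t).$$
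Here $R_j(t)$ is a symmetric second-order operator on $\Gamma$ with principal symbol $r(t,y,\eta)-\kappa_j$, and $R_j(0)+h^2\Delta_\Gamma+\kappa_j$ is multiplication by an $O(h^2)$ function. We put $r_0=r|_{t=0}$, and we drop the index $j$ in the rest of this section.

Let $z\in H^1(\Omega_\epsilon)$ with $Qz\in L^2$, and set
$$f=z|_{t=0},\quad\omega=h\partial_tz|_{t=0},\quad N(z)=\|z\|+h^{-1}\|Qz\|.$$
If $\zeta\in H^2$ vanishes near $t=\epsilon$ and has Cauchy data $(f^\zeta,\omega^\zeta)$, Green's formula reads
\begin{equation}\label{eq:2.1}
\langle Qz,\zeta\rangle-\langle z,Q\zeta\rangle=h\langle\omega,f^\zeta\rangle_0-h\langle f,\omega^\zeta\rangle_0.
\end{equation}
We also recall the trace estimate
\begin{equation}\label{eq:2.2}
|f^\zeta|_{3/2}+|\omega^\zeta|_{1/2}\lesssim h^{-1/2}\|\zeta\|_{H^2}.
\end{equation}

\begin{lemma}\label{2.1}
For $0<h\le2$ we have $|f|_{-1/2}+|\omega|_{-3/2}\lesssim h^{-1/2}N(z)$.
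\end{lemma}

{\it Proof.} Any pair $(f^\zeta,\omega^\zeta)\in H^{3/2}\times H^{1/2}$ is the Cauchy data of some $\zeta$ vanishing near $t=\epsilon$ with $\|\zeta\|_{H^2}\lesssim h^{1/2}(|f^\zeta|_{3/2}+|\omega^\zeta|_{1/2})$. The left-hand side of (\ref{eq:2.1}) is $O(N(z)\|\zeta\|_{H^2})$, and the lemma follows by duality.
\eproof

At bounded tangential frequencies we need a sharper bound. Fix $K$ so large that $r_0<K/2$ wherever $r\le\kappa_j$, for $|t|\le\epsilon$ and $j=1,2$. Let $\mathcal M$ be the class of $h$-$\Psi$DOs on $\Gamma$ whose microsupport is a compact subset of $\{r_0<K\}$. For every $M\in\mathcal M$ there is a self-adjoint $X\in\mathcal M$, a function of $h^2\Delta_\Gamma$, such that $XM$ and $MX$ equal $M$ modulo $O(h^\infty)$ smoothing operators. Choose a smooth real function $\psi$ that satisfies $\psi(s)=s$ for $s\le3K$ and is constant for large $s$. Define the bounded self-adjoint operators
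$$\Lambda=\psi(-h^2\Delta_\Gamma)-\kappa|_\Gamma,\qquad T=h^{-2/3}\Lambda.$$
With $\theta_\pm=\max(\pm\theta,0)$, set
$$\alpha(\theta)=(1+\theta_+)^{-3/4},\qquad\beta(\theta)=(1+\theta_-)^{1/2}(1+\theta_+)^{-1/4},$$
$$\mathcal B(f,\omega)=|\alpha(T)\omega|_0+h^{1/3}|\beta(T)f|_0.$$
Since $\|T\|\lesssim h^{-2/3}$, we have
\begin{equation}\label{eq:2.3}
\mathcal B(f,\omega)\lesssim|f|_0+|\omega|_0.
\end{equation}

\begin{prop}\label{2.2}
For $M,\widetilde M\in\mathcal M$ we have
\begin{equation}\label{eq:2.4}
\mathcal B(Mf,M\omega)\lesssim N(z),
\end{equation}
\begin{equation}\label{eq:2.5}
\left|\langle M\omega,\widetilde M\omega\rangle_0-\langle\Lambda Mf,\widetilde Mf\rangle_0\right|\lesssim\left(\mathcal B(Mf,M\omega)+\mathcal B(\widetilde Mf,\widetilde M\omega)\right)N(z).
\end{equation}
\end{prop}

{\it Proof.} Write $N=N(z)$. The equation and interpolation in $t$ give
\begin{equation}\label{eq:2.6}
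\|h^k\partial_t^kz\|_{L^2((0,\epsilon);H^{-2}(\Gamma))}\lesssim N,\quad k=0,1,2.
\end{equation}
Let $\phi\in C_0^\infty((-\epsilon,\epsilon))$ equal $1$ for $|t|\le\epsilon/2$, and put $z^\flat=\phi(t)Mz$. Since $[R(t),M]=O(h)$, we get
\begin{equation}\label{eq:2.7}
N(z^\flat)+\|h\partial_tz^\flat\|\lesssim N.
\end{equation}
Let $Y$ be a real, smooth, compactly supported function of $-h^2\Delta_\Gamma$ equal to $1$ on $[0,K]$. Put $R^\flat(t)=\Lambda+Y(R(t)-R(0))Y$. This operator is self-adjoint, $\|\partial_tR^\flat\|\lesssim1$, and $(R^\flat-R)M=O(h^2)$. Hence
$$(-h^2\partial_t^2+R^\flat(t))z^\flat=hg,\qquad\|g\|\lesssim N.$$
Put $Z(s)=h^{1/3}z^\flat(h^{2/3}s)$, extended by zero for large $s$. This rescaling preserves the $L^2$ norm. We have $Z(0)=F:=h^{1/3}Mf$, $Z'(0)=W:=M\omega$ and
$$-Z''+TZ=sG_1+h^{1/3}G_2,\qquad\|G_1\|+\|G_2\|\lesssim N.$$

By the spectral theorem we may regard $T$ as multiplication by a real function $\theta$, with $|\theta|\lesssim h^{-2/3}$, and argue pointwise in the spectral representation. Let $\mathcal N$ be the pointwise sum of the $L^2(ds)$ norms of $Z,G_1,G_2$. Its $L^2$ norm is $O(N)$. For $\mu>0$, integration by parts gives
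$$W+\mu F=\int_0^\infty e^{-\mu s}\left(sG_1+h^{1/3}G_2+(\mu^2-\theta)Z\right)ds.$$
If $\theta\ge1$ we take $\mu=\theta^{1/2}$ and $\mu=2\theta^{1/2}$. Since $h^{1/3}\lesssim\theta^{-1/2}$, this yields $|W+\theta^{1/2}F|\lesssim\theta^{-3/4}\mathcal N$ and $|W+2\theta^{1/2}F|\lesssim\theta^{3/4}\mathcal N$. If $|\theta|\le1$ we take $\mu=1,2$ and get $|F|+|W|\lesssim\mathcal N$. Let $\Pi_+,\Pi_0,\Pi_-$ be the spectral projections of $T$ on $[1,\infty)$, $(-1,1)$, $(-\infty,-1]$. We have proved that $|\Pi_0F|_0+|\Pi_0W|_0\lesssim N$ and
\begin{equation}\label{eq:2.8}
|T^{-1/4}\Pi_+F|_0+|T^{-3/4}\Pi_+W|_0+|T^{3/4}(\Pi_+W+T^{1/2}\Pi_+F)|_0\lesssim N.
\end{equation}

To treat $\Pi_-$, consider $E(t)=|h\partial_tz^\flat|_0^2-\langle R^\flat z^\flat,z^\flat\rangle_0$. We have
$$E'=-2\re\langle g,h\partial_tz^\flat\rangle_0-\langle(\partial_tR^\flat)z^\flat,z^\flat\rangle_0.$$
By (\ref{eq:2.7}), $E(0)=|W|_0^2-\langle TF,F\rangle_0$ is $O(N^2)$. On the range of $\Pi_+$ we can use the identity
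\begin{equation}\label{eq:2.9}
\langle W,\widetilde W\rangle_0-\langle TF,\widetilde F\rangle_0=\langle W,\widetilde W+T^{1/2}\widetilde F\rangle_0-\langle W+T^{1/2}F,T^{1/2}\widetilde F\rangle_0.
\end{equation}
With $(\widetilde F,\widetilde W)=(F,W)$ and (\ref{eq:2.8}), it shows that $\Pi_+$ contributes $O(N^2)$ to $E(0)$. So does $\Pi_0$. Therefore $|\Pi_-W|_0^2+|(-T)^{1/2}\Pi_-F|_0^2\lesssim N^2$, and (\ref{eq:2.4}) is proved.

For (\ref{eq:2.5}), let $(\widetilde F,\widetilde W)$ correspond to $\widetilde M$. The contribution of $\Pi_+$ is bounded by (\ref{eq:2.9}) and (\ref{eq:2.8}). That of $\Pi_0+\Pi_-$ is bounded by a constant times the product of the two $\mathcal B$-norms, and we apply (\ref{eq:2.4}) to one factor.
\eproof

The dual estimate concerns functions defined on both sides of $\Gamma$. It rests on Theorem 1.1 of Burq and Zuily \cite{BZ}. This says that if $S$ is a hypersurface in a closed Riemannian manifold, $h$ is small and $0<a<1$, then
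\begin{equation}\label{eq:2.10}
\|\zeta\|_{L^2({\rm dist}(\cdot,S)<ah^{1/2})}\lesssim a^{1/2}\left(\|\zeta\|+h^{-1}\|(h^2\Delta_g+1)\zeta\|\right).
\end{equation}

\begin{lemma}\label{2.3}
Let $\zeta\in H^2(\{|t|<\epsilon\})$ and $\widetilde N=\|\zeta\|+h^{-1}\|Q\zeta\|$. Let $X\in\mathcal M$ be a real function of $-h^2\Delta_\Gamma$ equal to $1$ on $[0,2K/3]$. Then for all $f\in H^{-1/2}(\Gamma)$ and $\omega\in H^{-3/2}(\Gamma)$,
$$|\langle\omega,f^\zeta\rangle_0|+|\langle f,\omega^\zeta\rangle_0|\lesssim\left(h^{-1/4}\mathcal B(Xf,X\omega)+h^{1/2}|f|_{-1/2}+h^{1/2}|\omega|_{-3/2}\right)\widetilde N.$$
\end{lemma}

{\it Proof.} We insert $1=(1-X^2)+X^2$ in both pairings. By interior regularity, the $H^2$ norm of $\zeta$ on any smaller collar is $O(\widetilde N)$. Hence $\zeta_1=\phi(t)(1-X^2)\zeta$ satisfies $\|Q\zeta_1\|\lesssim h\widetilde N$. On the microsupport of $1-X^2$ we have $r-\kappa\gtrsim1+|\eta|^2$. G{\aa}rding's inequality, followed by elliptic regularity, gives $\|\zeta_1\|_{H^2}\lesssim h\widetilde N$. By (\ref{eq:2.2}), the terms containing $1-X^2$ are $O(h^{1/2}\widetilde N)(|f|_{-1/2}+|\omega|_{-3/2})$.

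Next, apply (\ref{eq:2.10}) to $\phi\zeta$, for a metric equal to $\kappa\,dx^2$ on the collar and with $a$ of order $h^{1/6}$. We get $\|\zeta\|_{L^2(|t|<h^{2/3})}\lesssim h^{1/12}\widetilde N$. Moreover,
$$|(-h^2\partial_t^2+\Lambda)X\zeta(t)|_0\lesssim|Q\zeta(t)|_0+(h+|t|)|\zeta(t)|_0.$$
So $Z(s)=h^{1/3}X\zeta(h^{2/3}s)$ solves $-Z''+TZ=G$ on $(-1,1)$, with $\|Z\|+\|G\|\lesssim h^{1/12}\widetilde N$.

For the scalar equation $-Z''+\theta Z=G$ on $(-1,1)$ we have, uniformly in $\theta\in\mathbb R$,
\begin{equation}\label{eq:2.11}
\alpha(\theta)^{-1}|Z(0)|+\beta(\theta)^{-1}|Z'(0)|\lesssim\|Z\|+\|G\|.
\end{equation}
Indeed, for $\theta\ge1$ the interior elliptic estimate bounds the $L^2(-1/2,1/2)$ norms of $\theta Z$, $\theta^{1/2}Z'$ and $Z''$ by the right-hand side, and (\ref{eq:2.11}) follows by interpolation. For $\theta\le1$ we have $Z=Z(0)\cos(s\sqrt{-\theta})+Z'(0)\sin(s\sqrt{-\theta})/\sqrt{-\theta}+O(\|G\|)$. The two explicit functions are orthogonal, with norms $\gtrsim1$ and $\gtrsim(1+|\theta|)^{-1/2}$, which gives (\ref{eq:2.11}) again. By the spectral theorem,
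$$h^{1/3}|\alpha(T)^{-1}Xf^\zeta|_0+|\beta(T)^{-1}X\omega^\zeta|_0\lesssim h^{1/12}\widetilde N.$$
Hence the terms containing $X^2$ are $O(h^{-1/4}\mathcal B(Xf,X\omega)\widetilde N)$.
\eproof

\section{Comparison of the two media}

We now restore the index $j$ in $\Lambda_j$, $T_j$, $\mathcal B_j$ and $N_j$. Condition (\ref{eq:1.6}) means that $T_1\le T_2$. The weights $\alpha$ and $\beta$ are decreasing but not operator monotone, so an argument is needed to compare $\mathcal B_1$ with $\mathcal B_2$.

\begin{prop}\label{3.1}
Assume (\ref{eq:1.6}). Let $M\in\mathcal M$ and $\vartheta\in\{\alpha,\beta\}$. Then
$$\vartheta(T_2)M\vartheta(T_1)^{-1}=O(1):L^2(\Gamma)\to L^2(\Gamma).$$
\end{prop}

Let $E_j(I)$ denote the spectral projection of $T_j$ on $I$. The proposition will be derived from the following

\begin{lemma}\label{3.2}
Under the same assumptions, for $a-b\ge1$ we have
$$\|E_2((-\infty,b])\,M\,E_1([a,\infty))\|\lesssim(a-b)^{-1}.$$
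\end{lemma}

{\it Proof.} The operator $T_2-T_1$ is multiplication by $D=h^{-2/3}(\kappa_1-\kappa_2)|_\Gamma\ge0$. A smooth function $\varphi\ge0$ on a closed manifold satisfies $|\nabla\varphi|\lesssim\varphi^{1/2}$. Hence, for $s>0$,
$$|\nabla e^{-sD}|\lesssim sh^{-1/3}D^{1/2}e^{-sD}\lesssim s^{1/2}h^{-1/3}.$$
Up to a multiple of the identity, $\psi(-h^2\Delta_\Gamma)$ is a compactly microlocalized $h$-$\Psi$DO. The kernel of the latter is $O(h^{1-d}(1+{\rm dist}(y,y')/h)^{-k})$ for every $k$. Schur's test then gives $\|[\Lambda_1,\varphi]\|\lesssim h\|\nabla\varphi\|_{L^\infty}$ for every smooth function $\varphi$. Therefore $\|[T_1,e^{-sD}]\|\lesssim s^{1/2}$. We also have $\|[T_1,M]\|\lesssim h^{1/3}$.

We now modify the classical integral formula for the Sylvester equation by inserting the factor $e^{-sD}$. Write $E_2,E_1$ for the two projections in the statement, and put
$$\Phi(s)=E_2e^{sT_2}e^{-sD}Me^{-sT_1}E_1.$$
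Then $\|\Phi(s)\|\lesssim e^{-s(a-b)}$. Since $T_2-D=T_1$,
$$\Phi'(s)=E_2e^{sT_2}[T_1,e^{-sD}M]e^{-sT_1}E_1.$$
Consequently $\|\Phi(0)\|\lesssim\int_0^\infty(1+s^{1/2})e^{-s(a-b)}ds\lesssim(a-b)^{-1}$.
\eproof

{\it Proof of Proposition \ref{3.1}.} Let $I_k=[2^{k-1},2^k)$ for $k\ge1$. If $\vartheta=\alpha$, complete the partition of $\mathbb R$ by $I_0=(-\infty,1)$. If $\vartheta=\beta$, complete it by $I_0=(-1,1)$ and $I_{-k}=-I_k$. On $I_k$ the weight is comparable to a number $\vartheta_k$, where $\alpha_k=2^{-3k/4}$, $\beta_k=2^{-k/4}$ for $k\ge0$, and $\beta_k=2^{|k|/2}$ for $k<0$. The $(i,k)$ block of our operator has norm
$$\lesssim\vartheta_i\vartheta_k^{-1}\|E_2(I_i)ME_1(I_k)\|.$$
For $k\le i+1$ this is $O(2^{-|i-k|/4})$. For $k\ge i+2$ put $L=\max(|i|,|k|)$. Then $\vartheta_i/\vartheta_k\lesssim2^{3L/4}$, and $I_k$ lies to the right of $I_i$ at a distance at least $\max(1,2^{L-2})$. By Lemma \ref{3.2} the block is $O(2^{-L/4})=O(2^{-|i-k|/8})$. Schur's test completes the proof.
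\eproof

\section{A priori estimates for the boundary data}

Let $(u_1,u_2)$ be a non-trivial solution of (\ref{eq:1.1}). By the symmetries $(\lambda,m)\mapsto(-\lambda,-m)$ and $(\lambda,m)\mapsto(-\overline\lambda,m)$, we may suppose that $m\ge0$ and $\re\lambda>0$. Write $\lambda=h^{-1}+i\gamma$. Multiply the equations by $\overline u_1$ and $\overline u_2$, integrate, and take imaginary parts. The boundary terms agree, so
\begin{equation}\label{eq:4.1}
\int_\Omega(m+2\gamma n_1)|u_1|^2=2\gamma\int_\Omega n_2|u_2|^2.
\end{equation}
By unique continuation, neither $u_1$ nor $u_2$ vanishes identically. In Sections 4--6 we suppose that $0\le\gamma\le1/2$ and $h\le2$. We normalize $w=c_2^{1/2}u_2$ by $\|w\|=1$, and put
$$\delta=h^{-\ell_1/2}\gamma^{1/2},\qquad N_0=\|w\|_{L^2(\Omega_\epsilon)}\le1.$$
Our task is to bound $\delta$ from below. The function $w$ satisfies
\begin{equation}\label{eq:4.2}
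P_2w=hv,\qquad v=(2i\gamma-h\gamma^2)\kappa_2w,\qquad\|v\|\lesssim\gamma.
\end{equation}
Let $z_j=(c_jJ)^{1/2}u_j$ on $\Omega_\epsilon$, with Cauchy data $(f_j,\omega_j)$. We have $|Q_jz_j|\lesssim h|z_j|$ pointwise. So (\ref{eq:1.2}) and (\ref{eq:4.1}) give
\begin{equation}\label{eq:4.3}
N_1(z_1)\lesssim\gamma^{1/2},\qquad N_2(z_2)\lesssim N_0.
\end{equation}
The transmission conditions become
\begin{equation}\label{eq:4.4}
f_2=c_*f_1,\qquad\omega_2=c_*^{-1}\omega_1+hc_{**}f_1,
\end{equation}
where $c_*=(c_2/c_1)^{1/2}$ and $c_{**}$ is a smooth function. By Lemma \ref{2.1} applied to $z_1$,
\begin{equation}\label{eq:4.5}
|f_j|_{-1/2}+|\omega_j|_{-3/2}\lesssim h^{-1/2}\gamma^{1/2},\quad j=1,2.
\end{equation}
In particular, if an operator is $O(h):H^{-2}(\Gamma)\to H^2(\Gamma)$, its matrix element between any two of $f_1,f_2,\omega_1,\omega_2$ is $O(\gamma)$. We use this below to discard lower-order terms.

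\begin{prop}\label{4.1}
For every $M\in\mathcal M$ we have
\begin{equation}\label{eq:4.6}
\mathcal B_2(Mf_2,M\omega_2)\lesssim\delta,
\end{equation}
\begin{equation}\label{eq:4.7}
|\langle M\omega_2,\omega_2\rangle_0-\langle M\Lambda_2f_2,f_2\rangle_0|\lesssim\delta N_0+\gamma,
\end{equation}
\begin{equation}\label{eq:4.8}
|\langle M\omega_2,f_2\rangle_0-\langle Mf_2,\omega_2\rangle_0|\lesssim\gamma.
\end{equation}
\end{prop}

{\it Proof.} If $\ell_1=1$, then (\ref{eq:4.6}) follows from (\ref{eq:2.3}) and (\ref{eq:4.5}). Let $\ell_1=0$, and take a self-adjoint $X\in\mathcal M$ equal to the identity microlocally near the microsupport of $M$. By (\ref{eq:4.4}) and (\ref{eq:4.5}),
$$Mf_2=Mc_*Xf_1,\qquad M\omega_2=Mc_*^{-1}X\omega_1$$
up to errors $O(\gamma^{1/2})$ in $L^2(\Gamma)$. We apply (\ref{eq:2.3}) to the errors, Proposition \ref{3.1} to $Mc_*^{\pm1}$, and then (\ref{eq:2.4}) and (\ref{eq:4.3}). This gives
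$$\mathcal B_2(Mf_2,M\omega_2)\lesssim\mathcal B_1(Xf_1,X\omega_1)+\gamma^{1/2}\lesssim\gamma^{1/2}.$$

The expression in (\ref{eq:4.7}) equals $\langle M\omega_2,X\omega_2\rangle_0-\langle\Lambda_2Mf_2,Xf_2\rangle_0+O(\gamma)$. So (\ref{eq:4.7}) follows from (\ref{eq:2.5}), (\ref{eq:4.3}) and (\ref{eq:4.6}).

Finally, $c_*^{\pm1}Mc_*^{\mp1}-M=O(h)$. By (\ref{eq:4.4}), the expression in (\ref{eq:4.8}) therefore equals $\langle M\omega_1,f_1\rangle_0-\langle Mf_1,\omega_1\rangle_0+O(\gamma)$. By Green's formula for $\phi Mz_1$ and $z_1$, together with (\ref{eq:2.7}), this difference is $O(N_1(z_1)^2)=O(\gamma)$.
\eproof

\section{Propagation across the boundary}

In this section we drop the index $2$. Let $U$ be the extension of $w$ by zero to $\mathbb R^d$. Put $p=|\xi|^2-\kappa(x)$ and $\Sigma=\{p=0\}$. The orbits of $H_p$ in $\Sigma$ are the $g_2$-geodesics, up to parametrization. Let $\mathcal S$ be the class of symbols of order $0$ whose support projects to a compact subset of $\mathbb R^d\setminus\overline{\mathcal O}$. We fix an arbitrary integer $k\ge1$ and put
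$$\delta_k=\delta+h^k,\qquad\mathcal E=\delta_k^2+\delta_kN_0+hN_0^2.$$

\begin{lemma}\label{5.1}
If $b\in\mathcal S$ vanishes near $\Sigma$, then $\|\Op(b)U\|\lesssim\delta_k$. If $b\in\mathcal S$ is supported in $\{|t|<\epsilon\}$ and vanishes on $\Sigma$, then $|\langle\Op(b)U,U\rangle|\lesssim\mathcal E$.
\end{lemma}

{\it Proof.} By (\ref{eq:2.1}), (\ref{eq:2.2}), (\ref{eq:4.2}) and (\ref{eq:4.5}), $PU$ is $O(\gamma^{1/2})$ in $H^{-2}$, locally in $\mathbb R^d\setminus\overline{\mathcal O}$. In the first case $\Op(b)=BP+O(h^\infty)$, with $B$ of order $-2$. In the second case $b/p$ is a symbol of order $-2$, because $dp\neq0$ on $\Sigma$. Then $\Op(b)=\Op(b/p)P+hB+O(h^\infty)$, where $B$ is bounded on $L^2$ and all the operators are localized in $\{|t|<\epsilon\}$. Both claims follow.
\eproof

\begin{prop}\label{5.2}
Let $a\in C_0^\infty(T^*(\mathbb R^d\setminus\overline{\mathcal O}))$, and let $b\in\mathcal S$ equal $1$ near ${\rm supp}\,a$. Then
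\begin{equation}\label{eq:5.1}
|\langle\Op(H_pa)U,U\rangle|\lesssim\mathcal E+h\|\Op(b)U\|^2.
\end{equation}
\end{prop}

{\it Proof.} If $a$ is supported away from $\Gamma$, then $\frac ih\langle[P,\Op(a)]U,U\rangle=O(\gamma+h^\infty)$ by (\ref{eq:4.2}), and (\ref{eq:5.1}) follows from the symbolic calculus. By a partition of unity we may thus suppose that $a$ is supported in $\{|t|<\epsilon/2\}$. We work in the coordinates $(t,y)$ with $Z=J^{1/2}U$, the extension of $z=z_2$ by zero. The change of quantization costs $O(\mathcal E)$.

By Whitney's theorem on even functions, $a=\widetilde a_0+\sigma\widetilde a_1$, where the $\widetilde a_i$ are smooth functions of $(t,y,\eta,\sigma^2)$. On $\Sigma$ we have $\sigma^2=\kappa-r$. Substituting this and inserting a cut-off, we obtain
$$a=a_0(t,y,\eta)+\sigma a_1(t,y,\eta)\quad\mbox{on }\Sigma,$$
with $a_i$ compactly supported in $\{|t|<\epsilon/2,\ r_0<K\}$. Quantize $a_i$ tangentially to get $A_i(t)\in\mathcal M$. Put $\mathcal D=-ih\partial_t$ and $A=A_0+A_1\mathcal D$. The equation (\ref{eq:4.2}) shows that $Az$ is smooth up to $t=0$. At $t=0$ it gives
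$$Az=A_0f-iA_1\omega,\qquad h\partial_tAz=A_0\omega-iA_1\Lambda f+h(M'f+M''\omega),$$
with $M',M''\in\mathcal M$. We apply Green's formula to $Az$ and $z$. By (\ref{eq:4.2}) and (\ref{eq:2.6}), the terms $\langle AQz,z\rangle$ and $\langle Az,Qz\rangle$ are $O(h\gamma)$. Hence
\begin{align*}
h^{-1}\langle[Q,A]z,z\rangle={}&\langle A_0\omega,f\rangle_0-\langle A_0f,\omega\rangle_0\\
&+i\left(\langle A_1\omega,\omega\rangle_0-\langle A_1\Lambda f,f\rangle_0\right)+O(\gamma),
\end{align*}
which is $O(\mathcal E)$ by (\ref{eq:4.7}) and (\ref{eq:4.8}).

We have $\frac ih[Q,A]=B_0+B_1\mathcal D+B_2\mathcal D^2$ with $B_i(t)\in\mathcal M$. Since $\mathcal D^2z=-Rz+Qz$, the operator $L=B_0-B_2R+B_1\mathcal D$ satisfies
\begin{equation}\label{eq:5.2}
\langle Lz,z\rangle_{L^2(\Omega_\epsilon)}=O(\mathcal E).
\end{equation}
As $H_p$ is tangent to $\Sigma$, the principal symbol of $L$ equals $H_pa$ on $\Sigma$.

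It remains to express (\ref{eq:5.2}) through $Z$. Let $\Theta$ be a compactly microlocalized $h$-$\Psi$DO in $\{|t|<\epsilon\}$ whose symbol equals $1$ near $\Sigma\cap\{|t|\le3\epsilon/4\}$. By Lemma \ref{5.1}, $(1-\Theta)Z$ is $O(\delta_k)$ in $L^2(|t|<\epsilon/2)$. By (\ref{eq:2.6}), $\|Lz\|\lesssim N_0$. So we may replace the second $z$ in (\ref{eq:5.2}) by $\Theta Z$. The extension of $Lz$ by zero is $LZ+ih(B_1f)\otimes\delta_\Gamma$, where $\delta_\Gamma$ is the Dirac measure at $t=0$. By (\ref{eq:4.5}) and the trace estimate,
$$h\left|\langle B_1f,\Theta Z|_{t=0}\rangle_0\right|\lesssim h\cdot h^{-1/2}\gamma^{1/2}\cdot h^{-1/2}N_0\lesssim\mathcal E.$$
Thus $\langle\Theta^*LZ,Z\rangle=O(\mathcal E)$. Now $\Theta^*L$ is a compactly microlocalized $h$-$\Psi$DO in all the variables, and its principal symbol equals $H_pa$ on $\Sigma$. The second part of Lemma \ref{5.1} gives (\ref{eq:5.1}).
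\eproof

\begin{prop}\label{5.3}
Assume (\ref{eq:1.7}). If $\epsilon$ is small enough, then $N_0\lesssim\delta+h^k$ for every $k$.
\end{prop}

{\it Proof.} Let $\mathcal U$ be the set of points of $\Sigma$ whose orbit reaches the exterior of $\overline\Omega_\sharp$, in positive or negative time, without passing over $\overline{\mathcal O}$. It is open in $\Sigma$. It contains every point over $\Gamma$: this is clear for transversal directions, and it is (\ref{eq:1.7}) for tangent ones. We take $\epsilon$ so small that $\mathcal U$ contains every point of $\Sigma$ over $\{|t|\le2\epsilon\}$. Let $\mathcal S'$ be the class of $b\in\mathcal S$ with ${\rm supp}\,b\cap\Sigma\subset\mathcal U$.

Let $\rho\in\mathcal U$, and consider an embedded orbit segment from $\rho$ to a point outside $\overline\Omega_\sharp$. It is contained in $\mathcal U$. In a thin tube around it choose coordinates $(s,\varsigma)$ with $H_p=\partial_s$ and $\rho=(0,0)$. Put $a=\theta(s)\varphi(\varsigma)^2$, where $\varphi\in C_0^\infty$ is real, $\varphi(0)=1$, $\theta\in C_0^\infty$ and $\theta'=\theta_1^2-\theta_2$. We take $\theta_1$ real and supported near $0$, with $\theta_1(0)=1$, and $\theta_2$ supported near the other end of the segment. Then $H_pa=b_\rho^2-\theta_2\varphi^2$ with $b_\rho=\theta_1\varphi$. The last term is supported where $U=0$. By Proposition \ref{5.2},
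$$\|\Op(b_\rho)U\|^2\lesssim\mathcal E+h\|\Op(\widetilde b_\rho)U\|^2$$
for some $\widetilde b_\rho\in\mathcal S'$.

Given $b\in\mathcal S'$, finitely many of the $b_\rho$ have no common zero on ${\rm supp}\,b\cap\Sigma$. The elliptic estimate and Lemma \ref{5.1} then give $\widetilde b\in\mathcal S'$ such that
$$\|\Op(b)U\|^2\lesssim\mathcal E+h\|\Op(\widetilde b)U\|^2.$$
Iterating $2k$ times and using $\|U\|=1$, we get $\|\Op(b)U\|^2\lesssim\mathcal E$. We apply this to a function $b(x)$ that equals $1$ for $|t|\le\epsilon$ and is supported in $\{|t|<2\epsilon\}$. The result is $N_0^2\lesssim\delta_k^2+\delta_kN_0+hN_0^2$, and the claim follows.
\eproof

\section{Eigenvalue-free regions}

We keep the notation of Sections 4 and 5, and put $\tau=\tau_2(|\lambda|)$. The function
$$\zeta=h^{-1}c_2^{1/2}\mathcal R_2(h^{-1})\left(c_2^{1/2}n_2^{-1}U\right)$$
solves $P_2\zeta=hU$, vanishes on $\Gamma_0$, and satisfies $\|\chi\zeta\|\lesssim\tau$. Let $(f^\zeta,\omega^\zeta)$ be the Cauchy data of $J^{1/2}\zeta$. Green's formula in $\Omega$ gives
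\begin{equation}\label{eq:6.1}
1=\langle v,\zeta\rangle-\langle\omega_2,f^\zeta\rangle_0+\langle f_2,\omega^\zeta\rangle_0.
\end{equation}
This is a dual form of the jump formula in Lemma 2.5 of \cite{V2}.

If $h$ stays in a compact subset of $(0,2]$, then $\zeta$ is bounded in $H^2$ near $\Gamma$, and (\ref{eq:6.1}) and (\ref{eq:4.5}) give $1\lesssim\gamma^{1/2}$. So it suffices to prove Theorems \ref{1.1} and \ref{1.2} for small $h$.

\medskip

{\it Proof of Theorem \ref{1.1}.} We apply Lemma \ref{2.3} to $J^{1/2}\zeta$, for which $\widetilde N\lesssim\tau$. By (\ref{eq:6.1}), (\ref{eq:4.2}), (\ref{eq:4.5}) and (\ref{eq:4.6}),
$$1\lesssim\tau\left(\gamma+\gamma^{1/2}+h^{-1/4}\delta\right)\lesssim\tau h^{-1/4}\delta.$$
This means that $\gamma\gtrsim h^{\ell_1+1/2}\tau^{-2}$, which is the theorem for $\ell_2=1/2$.

Now let $\ell_2=0$. Take $\varphi\in C^\infty(\overline\Omega)$ equal to $0$ on $\Omega_{\epsilon/3}$ and to $1$ outside $\Omega_{2\epsilon/3}$. Then
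$$P_2(\varphi w)=h\varphi v+[P_2,\varphi]w,\qquad\|[P_2,\varphi]w\|\lesssim hN_0,$$
the bound being a consequence of interior regularity. The function $\varphi w$ has compact support and satisfies the Dirichlet condition on $\Gamma_0$. So it is recovered from $P_2(\varphi w)$ by the outgoing resolvent, as in Lemma 2.2 of \cite{V2}. By (\ref{eq:1.3}) and Proposition \ref{5.3},
\begin{equation}\label{eq:6.2}
1\le N_0+\|\varphi w\|\lesssim\tau\gamma+\tau N_0\lesssim\tau\delta+\tau h^k.
\end{equation}
Since $\tau_2$ is polynomially bounded, $\tau h^k\to0$ for large $k$. Hence $\delta\gtrsim\tau^{-1}$, that is, $\gamma\gtrsim h^{\ell_1}\tau^{-2}$.
\eproof

Under the hypothesis of Remark \ref{1.6}, choose $\epsilon$ so that $\chi_1=1$ on $\Omega_\epsilon$. The term $\tau N_0$ in (\ref{eq:6.2}) then becomes $\tau^{1/2}N_0$, and we get $\gamma\gtrsim h^{\ell_1}\tau^{-1}$.

\medskip

{\it Proof of Theorem \ref{1.2}.} If the theorem is false, there is a sequence of eigenvalues with $h\to0$ and $\delta\to0$. After passing to a subsequence, $U$ has a semiclassical measure $\mu$, supported over $\overline\Omega$. No mass escapes to $|\xi|=\infty$. Away from $\Gamma_0$ this follows from Lemma \ref{5.1}. Near $\Gamma_0$ it holds because $h\nabla U$ is bounded in $L^2$, by the equation and the Dirichlet condition. So $\mu$ has mass $1$. By Lemma \ref{5.1} and Proposition \ref{5.2}, over $\mathbb R^d\setminus\overline{\mathcal O}$ the measure $\mu$ is supported in $\Sigma$ and invariant under $H_p$. This includes the points over $\Gamma$.

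Near $\Gamma_0$ we have $P_2w=o(h)$ in $L^2$ and $w|_{\Gamma_0}=0$. If $\mathcal O\ne\emptyset$, we use there the standard propagation theorem for such sequences (see \cite{B}, and \cite{GL} for its origin): the measure is supported in $\Sigma$, and its support is locally a union of generalized bicharacteristics. Altogether, through any point of the non-empty compact set ${\rm supp}\,\mu$ there passes a generalized $g_2$-geodesic that stays in ${\rm supp}\,\mu$, and so in $\overline\Omega$, for all times. This contradicts the non-trapping condition.
\eproof

\section{Eigenvalues close to the real axis}

In this section we prove Theorem \ref{1.3}. In all three cases $m>0$ on $\overline\Omega$. By (\ref{eq:4.1}), an eigenvalue with $\re\lambda>0$ and $|\im\lambda|$ small therefore has $\im\lambda>0$.

For the ball, put $k_1=(\kappa_1\lambda^2+i\lambda m/c_1)^{1/2}$ and $k_2=\kappa_2^{1/2}\lambda$. Let $J_\mu$ be the Bessel function of order $\mu\in d/2-1+\{0,1,2,\dots\}$, and put $\widetilde J_\mu(k)=kJ_\mu'(k)+(1-d/2)J_\mu(k)$. Separation of variables shows that every large root of
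\begin{equation}\label{eq:7.1}
c_1\widetilde J_\mu(k_1)J_\mu(k_2)=c_2\widetilde J_\mu(k_2)J_\mu(k_1)
\end{equation}
is an eigenvalue. The asymptotic expansions used below can be found in \cite{O}.

\medskip

{\it Proof of (a).} Fix $s>0$ with $\kappa_1s^2<1<\kappa_2s^2$, and put $b_1=(1-\kappa_1s^2)^{1/2}$, $b_2=(\kappa_2s^2-1)^{1/2}$. Let $\lambda=\mu s+\zeta$, with $\zeta$ in a fixed disc and $\mu\to\infty$. Debye's expansions give $\widetilde J_\mu(k_1)/J_\mu(k_1)=\mu b_1+O(1)$ and
$$J_\mu(k_2)=A_\mu\left(\cos\Phi+O(\mu^{-1})\right),\qquad\widetilde J_\mu(k_2)=-\mu A_\mu\left(b_2\sin\Phi+O(\mu^{-1})\right).$$
Here $\Phi=\Phi_\mu+b_2\zeta/s$, with constants $\Phi_\mu\in\mathbb R$ and $A_\mu>0$. So (\ref{eq:7.1}) becomes
$$c_1b_1\cos\Phi+c_2b_2\sin\Phi=O(\mu^{-1}),$$
with a holomorphic right-hand side. The zeros of the left-hand side are real, simple and spaced by $\pi s/b_2$. By Rouch\'e's theorem there is a root with $\im\zeta=O(\mu^{-1})$.
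\eproof

{\it Proof of (b).} Fix $\mu=d/2-1$. Put $Z_j=(c_jn_j)^{1/2}$ and $\varrho=(Z_1-Z_2)/(Z_1+Z_2)$, so that $0<|\varrho|<1$. Let $X_j=e^{2i(k_j-\mu\pi/2-\pi/4)}$. In a strip $0\le\im\lambda\le C$, Hankel's expansions turn (\ref{eq:7.1}) into
$$X_2+\varrho=X_1(1+\varrho X_2)+O(|\lambda|^{-1}).$$
There $|X_2|\le1$ and $|X_1|\le e^{-m/Z_1}+o(1)$ as $\re\lambda\to\infty$. The function $X_2+\varrho$ is periodic and has its zeros on the line $\im\lambda=-\log|\varrho|/(2\kappa_2^{1/2})>0$. If $m$ is large, Rouch\'e's theorem applies in a small disc of fixed radius around each zero with large real part.
\eproof

For (c), let $d=2$, $\mathcal O=\{|x|<e^{-1/2}\}$, $\Omega_\sharp=\{|x|<1\}$ and $s=\log|x|$. Choose a smooth function $q$ with $q(s)=1+s^3$ for $s\le1/2$, $q'>0$ for $s>0$, and $q(s)=e^{2s}$ for $s\ge1$. Put
$$c_2=1,\quad n_2=|x|^{-2}q(s),\qquad c_1=2,\quad n_1=8|x|^{-2},\quad m=2|x|^{-2},$$
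where the last three formulas are used in $\overline\Omega$. Then $\ell_1=0$, and $\Gamma$ is a closed $g_2$-geodesic. Trapping of this inflection type was studied by Christianson and Metcalfe \cite{CM}, and the exponent in the next lemma is theirs. We give a direct proof adapted to our setting.

\begin{lemma}\label{7.1}
For these coefficients, (\ref{eq:1.3}) holds with $\tau_2=\lambda^{1/5}$.
\end{lemma}

{\it Proof.} Let ${\rm supp}\,\chi\subset\{s\le S\}$, $S\ge1$. We expand in angular modes $l$ and put $E=\lambda^2q-l^2$. Let $G$ be supported in $[-1/2,S]$, and let $u$ be the outgoing solution of $u''+Eu=-G$, $u(-1/2)=0$. We must show that $\|u\|\lesssim\lambda^{-4/5}\|G\|$ in $L^2(-1/2,S)$, uniformly in $l$, for large $\lambda$. Define $a\ge-1$ by $E(a)=0$.

If $a\ge S+1$, then $-E\gtrsim\lambda^2$ on $[-1/2,S]$. Moreover $\re(u'\overline u)(S)\le0$, because the modulus of a Hankel function decreases. Integration by parts gives $\|u\|\lesssim\lambda^{-2}\|G\|$.

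Let $a\le S+1$. On $[-1,S+2]$ we have
$$|E|\asymp\lambda^2|s-a|\left((s-a)^2+a^2\right),\qquad|E^{(k)}|\lesssim|E|\,|s-a|^{-k},\quad k=1,2.$$
Define $\varrho>0$ by $\lambda^2\varrho^3(\varrho^2+a^2)=1$. Then $\varrho\le\lambda^{-2/5}\le\varrho+|a|$. We have $|E|\lesssim\varrho^{-2}$ for $|s-a|\le\varrho$, and $|E|\gtrsim\varrho^{-3}|s-a|$ for $|s-a|\ge\varrho$. Using also $q=e^{2s}$ for large $s$, we find
$$\int_{a+\varrho}^\infty E^{-1/4}|(E^{-1/4})''|\,ds\lesssim1,\qquad\int_{a+\varrho}^{S+2}E^{-1/2}ds\lesssim\lambda^{-1}(\varrho+|a|)^{-1/2}\le\lambda^{-4/5}.$$
By the first bound and the Liouville--Green theorem \cite[Chapter 6]{O}, the outgoing solution $u_+$ of $u''+Eu=0$ with $\im(u_+'\overline u_+)=1$ satisfies $|u_+|\lesssim E^{-1/4}$ and $|u_+'|\lesssim E^{1/4}$ for $s\ge a+\varrho$.

On that half-line write $(u,u')=A(s)(u_+,u_+')+B(s)(\overline u_+,\overline u_+')$. Then $|B'|=|Gu_+|/2$, $B=0$ for $s\ge S$, and
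$$|A|^2-|B|^2=\im(u'\overline u)\le\|G\|\|u\|.$$
Hence $|A|+|B|\lesssim D$, where $D^2=\|G\|\|u\|+\lambda^{-4/5}\|G\|^2$. We now bound $\int|u|^2$ over three parts of $[-1/2,S]$, some of which may be empty. The part $s\ge a+\varrho$ contributes $O(\lambda^{-4/5}D^2)$. For $|s-a|\le\varrho$, Gronwall's lemma, started at $a+\varrho$, gives $|u|+\varrho|u'|\lesssim\varrho^{1/2}D$. This part contributes $O(\varrho^2D^2)$. For $s\le a-\varrho$, integration by parts gives
$$\int_{-1/2}^{a-\varrho}|E||u|^2\le|u'u|(a-\varrho)+\|G\|\|u\|\lesssim D^2,$$
so this part also contributes $O(\varrho^2D^2)$. Altogether $\|u\|^2\lesssim\lambda^{-4/5}D^2$, which implies the claim.
\eproof

{\it Proof of (c).} Consider the angular mode $l\to\infty$, and let $\lambda=l+\frac12l^{-1/5}\zeta$ with $\zeta$ in a fixed disc. The first equation in (\ref{eq:1.1}) is solved by $\sin k(s+1/2)$, where
$$k=(4\lambda^2+i\lambda-l^2)^{1/2}=\sqrt3\,l+i/(2\sqrt3)+o(1).$$
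The transmission conditions reduce to $u_2(0)=(2k)^{-1}\tan(k/2)\,u_2'(0)$. The coefficient is holomorphic in $\zeta$ and is $O(l^{-1})$. In the variable $x=-l^{2/5}s$, the problem for $u_2$ becomes
$$-v''+(\lambda/l)^2x^3v=l^{-4/5}(\lambda^2-l^2)v,\qquad v(l^{2/5}/2)=0,$$
\begin{equation}\label{eq:7.2}
v(0)=O(l^{-3/5})\,v'(0).
\end{equation}
Let $v_l(x,\zeta)$ solve the first line, normalized by $v_l(x_0,\zeta)=1$ at a fixed large $x_0$. To the right of $x_0$ this is a uniformly coercive Dirichlet problem. So $v_l$ is holomorphic in $\zeta$. As $l\to\infty$, it converges locally uniformly, with its derivative, to the decaying solution $v_\infty$ of $-v''+x^3v=\zeta v$.

Let $\zeta_0$ be the first Dirichlet eigenvalue of $-\partial_x^2+x^3$ on $(0,\infty)$, and centre the disc there. It is a simple zero of $v_\infty(0,\cdot)$. Hence $v_l(0,\cdot)$ has exactly one zero $\zeta_l$ near $\zeta_0$. This zero is real, since $v_l$ is real for real $\zeta$. Near $\zeta_0$ we have $|v_l(0,\zeta)|\gtrsim|\zeta-\zeta_l|$ and $v_l'(0,\zeta)=O(1)$. By Rouch\'e's theorem, (\ref{eq:7.2}) has a root $\zeta=\zeta_l+O(l^{-3/5})$. The corresponding eigenvalue satisfies $\im\lambda=O(l^{-4/5})$. Together with Lemma \ref{7.1}, this proves (c).
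\eproof

\end{document}
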